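\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Counting long-lived families: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a critical branching process $\{Z_k\}$ in an i.i.d.\ random environment,
let $Z_{p,n}$ count the ancestors of generation $n$ that belong to generation
$p$. Vatutin and Dyakonova found the limit law of the rescaled variable
$\log Z_{p,n}$, given $Z_n>0$, for $1\ll p\ll n$. We give a short proof of
their theorem under the same assumptions. It reduces the problem to a large
initial population and then applies Chebyshev's inequality once. No earlier
limit theorem for branching processes and no local limit theorem is used.
\end{abstract}

\section{Introduction}

Let $Q$ be a random probability law on $\{0,1,2,\ldots\}$ with generating
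function $f$. The \emph{environment} $\Pi=(Q_1,Q_2,\ldots)$ consists of
independent copies of $Q$, with generating functions $f_1,f_2,\ldots$. Given
$\Pi$, particles reproduce independently, and those of generation $k-1$ have
offspring law $Q_k$. We write $Z_k$ for the size of generation $k$. The
\emph{reduced process} $Z_{p,n}$, $0\le p\le n$, counts the particles of
generation $p$ that have a descendant in generation $n$.

Put $X:=\log f'(1)$ and $X_k:=\log f_k'(1)$. It will be convenient to start
the associated random walk at $\log Z_0$:
\[
S_k:=\log Z_0+X_1+\cdots+X_k,\qquad
L_{p,n}:=\min_{p\le k\le n}S_k,\qquad L_n:=L_{0,n}.
\]
The symbols $\mathbf{P}_j$ and $\mathbf{E}_j$ refer to $Z_0=j\ge1$, so that
$\mathbf{E}_j[Z_k\,|\,\Pi]=e^{S_k}$. The index is omitted for $j=1$; in that
case $S_0=0$.

The hypotheses are those of \cite{VD}.

1) \textit{Condition $A1$.} The law of $X$ is attracted, without centering,
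to a stable law with index $\alpha\in(0,2]$ and skewness $\beta$, where
$|\beta|<1$, and $\beta=0$ if $\alpha\in\{1,2\}$.

2) \textit{Condition $A2$.} There are $\varepsilon>0$ and an integer $a\ge0$
such that
\[
\mathbf{E}\left(\log^+\zeta(a)\right)^{\alpha+\varepsilon}<\infty,
\qquad\text{where}\quad
\zeta(a):=\frac{1}{(f'(1))^2}\sum_{k\ge a}k^2Q(\{k\}).
\]

Under Condition $A1$ there are constants $c_n$, regularly varying with index
$1/\alpha$, such that $\{S_{[nt]}/c_n,\,t\ge0\}$ converges in law to a
strictly stable L\'evy process $\{B_t,\,t\ge0\}$. The particular choice of
$c_n$ only fixes the scale of $B$. Let $\mathbb{P}_z$ be the law of $B$
started at $z$, and set
\[
\rho:=\mathbb{P}_0(B_1>0)\in(0,1),\qquad \kappa:=\alpha(1-\rho)\in(0,1].
\]
For $z>0$, the process conditioned to stay nonnegative has the probability
law $\mathbb{P}_z^+$ given by
\begin{equation}
\mathbb{P}_z^+(A):=z^{-\kappa}\,
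\mathbb{E}_z\Big[B_t^{\kappa};\,A,\ \inf_{v\le t}B_v\ge0\Big],
\qquad A\in\sigma(B_v,\,v\le t).  \label{plus}
\end{equation}
As $z\downarrow0$ these laws converge weakly to a law $\mathbb{P}^+$. Under
$\mathbb{P}^+$ the process $B$ is Markov with the same transition
probabilities, and $B_1=B_{1-}>0$ a.s.\ (see \cite{Ch} and
\cite[Sections 1.2 and 3]{CC}).

We write $n\gg p\to\infty$ when $p\to\infty$ and $p/n\to0$. Our purpose is to
prove the following result.

\begin{theorem}
\label{T}(Vatutin and Dyakonova \cite{VD}) Under Conditions $A1$ and $A2$,
for every $x\ge0$,
\begin{align*}
\lim_{n\gg p\to\infty}
\mathbf{P}\left(\frac{\log Z_{p,n}}{c_p}\ge x\,\Big|\,Z_n>0\right)
&=\mathbb{E}^+\left[\Big(1-\frac{x}{B_1}\Big)^{\alpha(1-\rho)};\,B_1\ge x\right]\\
&=\mathbb{P}^+\Big(\inf_{v\ge1}B_v\ge x\Big).
\end{align*}
\end{theorem}

Reduced critical Galton--Watson processes were described in \cite{Zub} and
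\cite{FS}. In a random environment, the principle that $\log Z_{p,n}$ follows
the future minimum $L_{p,n}$ goes back to Borovkov and Vatutin \cite{BV} and
Vatutin \cite{Vat}, who treated $p$ of order $n$ and $X$ of finite variance.
Recent work on reduced processes includes \cite{FH} and \cite{VD25}. The only
proof of Theorem \ref{T} that we know is the original one. It splits the
environment at the time when $L_{p,n}$ is attained and studies the two pieces
under two different conditioned measures, with the help of a local estimate
from \cite{VW}. It also relies on the functional limit theorems of
\cite{VDpath}, and on the survival asymptotics, the limit theorem for
$Z_ne^{-S_n}$ and the transfer lemmas of \cite{AGKV}.

The proof below needs none of these. It rests on three observations. First,
if we accept the loss of a small fraction $\delta$ of $L_{p,n}$, then both the
mean and the variance of $Z_{p,n}$ given $\Pi$ are controlled by a single sum
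$T_n$ that does not depend on $p$. Second, if $Z_0$ is large, then $T_n$ is
small given $L_n\ge0$, and so survival is almost the same event as
$\{L_n\ge0\}$. Third, a process that survives for a long time is already
large at a large fixed time, and can be restarted there.

Several ingredients are borrowed. Lemmas \ref{L_tail}--\ref{L_min} are known
facts on random walks and stable processes; we include direct proofs. The
moment bounds on the survival probability in Lemma \ref{L_cheb} are standard
(see \cite{Ag}, \cite{GK}). Lemma \ref{L_sum} is a relative of
\cite[Lemma 2.7]{AGKV}, and its last step, a slight extension of the time
horizon, comes from the proof of \cite[Lemma 2.5]{AGKV}. Large initial
populations were studied by Afanasyev \cite{Af} in a different regime, with
$\log Z_0$ of order $\sqrt n$.

\section{Auxiliary results}

Conditions $A1$ and $A2$ are assumed from now on. The letter $K$ denotes
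positive constants that may change from line to line. They depend only on the
law of $Q$ and on the fixed parameters $a,\varepsilon,\delta$. When working
under $\mathbf{P}_j$ we write $y:=S_0=\log j$.

Let $\tau_k$ be the first time at which $L_k$ is attained. If $\tau_k=k$, we
call $k$ a ladder epoch and $S_k$ a ladder point. Set
\begin{gather*}
u_n(s):=\mathbf{P}(L_n\ge-s),\qquad u_n:=u_n(0),\qquad
v_k(s):=\mathbf{P}(\tau_k=k,\,S_k\ge-s),\\
V(s):=\sum_{k\ge0}v_k(s),\qquad
U(s):=\sum_{k\ge0}\mathbf{P}(S_k\le s,\,L_k\ge0).
\end{gather*}
These functions of $s$ vanish for $s<0$, and $V(0)=1$. Note that
$\mathbf{P}_j(L_n\ge0)=u_n(y)$. We quote two facts from fluctuation theory.

\medskip
(F1) \textit{The sequence $u_n$ and the functions $V$ and $U$ are regularly
varying at infinity, with indices $\rho-1$, $\kappa$ and $\alpha\rho$
respectively.}

For $u_n$ and $V$ see \cite[Lemma 2.1]{CC}. The same lemma applied to $-S$
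covers $U$. Indeed, by duality $U$ is the renewal function of the weak
ascending ladder heights, which is a constant multiple of that of the strict
ones \cite[Ch.~XII, \S\S1--2]{Fe}.

\medskip
(F2) \textit{For each fixed $j$, the measures
\[
\nu_p(dz):=\frac{1}{V(y)}\,
\mathbf{E}_j\left[V(S_p);\,S_p/c_p\in dz,\ L_p\ge0\right]
\]
have total mass one and converge weakly to $\mathbb{P}^+(B_1\in dz)$ as
$p\to\infty$.}

This is the marginal at time $1$ of the invariance principle
\cite[Theorem 1.1]{CC}.
\medskip

A closed interval of length $s$ contains on average at most $V(s)$ ladder
points, as one sees by restarting the walk at the first of them. Hence
\begin{equation}
V(s+t)\le V(s)+V(t),\qquad V(s)\le K(1+s^+),\qquad s,t\in\mathbb{R}.
\label{sub}
\end{equation}
Since $|X|$ has finite moments of all orders below $\alpha$, (F1) also gives
\begin{equation}
\mathbf{E}\left[V(X)^r\right]<\infty,\qquad 0<r<1/(1-\rho).  \label{mom}
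\end{equation}

\begin{lemma}
\label{L_tail}(compare \cite[Lemma 2.1]{AGKV}, \cite[Corollary 3]{Do},
\cite[Lemma 12]{DW}) We have $u_n(s)\le KV(s)u_n$ for all $n$ and $s$.
Moreover, $u_n(s)\sim V(s)u_n$ if $n\to\infty$ and $0\le s=o(c_n)$.
\end{lemma}

\textbf{Proof.} Let $s\ge0$. Then
\[
u_n(s)=\sum_{k=0}^nv_k(s)u_{n-k},\qquad \sum_{k>m}v_k(s)\le u_m(s)V(s).
\]
The identity comes from splitting at $\tau_n$. For the inequality, note that
the ladder points being counted exist only if $L_m\ge-s$, and restart the walk
at the first ladder epoch after $m$. As $u_{n-k}\ge u_n$, we get
\[
u_n(s)\ge V(s)u_n\,(1-u_n(s)).
\]
By Karamata's theorem $u_0+\cdots+u_n\le Knu_n$. Thus, for $1\le m\le n/2$,
separating the terms with $k\le m$ from those with $k>m$ gives
\[
u_n(s)\le\frac1m\sum_{i=n-m+1}^nu_i(s)
\le V(s)\Big(u_{n-2m}+K\frac nm\,u_m(s)u_n\Big).
\]
The choice $m=[n/4]$ proves the first claim, which is trivial for $n<4$. Now
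let $s=o(c_n)$ and $m=[\gamma n]$ with $0<\gamma<1/2$. Then
$u_n(s)\le u_m(s)\to0$, because $L_m/c_m$ converges in law to
$\inf_{v\le1}B_v$, which is negative $\mathbb{P}_0$-a.s. So all limit points
of $u_n(s)/(V(s)u_n)$ lie in $[1,(1-2\gamma)^{\rho-1}]$. Let
$\gamma\downarrow0$.

\medskip
For $x\ge0$ put
\[
D(x):=\mathbb{E}^+\left[(1-x/B_1)^{\kappa};\,B_1\ge x\right].
\]
This function is continuous and nonincreasing, and $D(0)=1$.

\begin{lemma}
\label{L_D}(compare \cite[Theorem 5]{Ch}) For every $x\ge0$ we have
$\mathbb{P}^+(\inf_{v\ge1}B_v\ge x)=D(x)$.
\end{lemma}

\textbf{Proof.} For $z>x$, formula (\ref{plus}) gives
\[
\mathbb{P}_z^+\Big(\inf_{v\le t}B_v\ge x\Big)
=z^{-\kappa}\,\mathbb{E}_{z-x}\Big[(B_t+x)^{\kappa};\,\inf_{v\le t}B_v\ge0\Big].
\]
Replacing $(B_t+x)^\kappa$ by $B_t^\kappa$ turns the expectation into
$(z-x)^\kappa$. Since $\kappa\le1$, the error is at most
$x^\kappa\,\mathbb{P}_{z-x}(\inf_{v\le t}B_v\ge0)$, which vanishes as
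$t\to\infty$. Hence $\mathbb{P}_z^+(\inf_{v\ge0}B_v\ge x)$ equals
$(1-x/z)^\kappa$ for $x<z$ and, by monotonicity, $0$ for $x\ge z$. Apply the
Markov property at time $1$.

\begin{lemma}
\label{L_min}(compare \cite[Lemma 7]{VD}) For all $j\ge1$ and $x>0$,
\[
\lim_{n\gg p\to\infty}\mathbf{P}_j(L_{p,n}\ge xc_p\,|\,L_n\ge0)=D(x).
\]
\end{lemma}

\textbf{Proof.} By the Markov property at time $p$, the probability equals
\[
\frac{V(y)u_n}{u_n(y)}\int h_{p,n}(z)\,\nu_p(dz),\qquad
h_{p,n}(z):=\frac{u_{n-p}((z-x)c_p)}{V(zc_p)\,u_n}.
\]
We have $u_{n-p}\sim u_n$ and $c_p=o(c_{n-p})$. By Lemma \ref{L_tail}, the
factor in front of the integral tends to $1$ and the functions $h_{p,n}$ are
uniformly bounded. By the same lemma and (F1), if $z'\to z\ge0$ as
$n\gg p\to\infty$, then
\[
h_{p,n}(z')=(1+o(1))\frac{V((z'-x)c_p)}{V(z'c_p)}\longrightarrow
\begin{cases}(1-x/z)^{\kappa},&z\ge x,\\ 0,&z<x.\end{cases}
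\]
The claim follows from (F2) and the extended continuous mapping theorem.

\medskip
We now come to the main estimate. Since $\zeta(a)$ decreases in $a$, we may
take $a\ge1$. Let $\xi:=a+\zeta(a)$, and let $\xi_k$ be the same function of
$Q_k$. Fix $\delta\in(0,1/2)$ and set
\[
T_n:=\sum_{k=0}^n\xi_{k+1}e^{-\delta S_k}.
\]

\begin{lemma}
\label{L_sum}We have
$\displaystyle\lim_{j\to\infty}\limsup_{n\to\infty}
\mathbf{E}_j[1\wedge T_n\,|\,L_n\ge0]=0$.
\end{lemma}

\textbf{Proof.} For $s\ge0$ put $Y_s:=1\wedge(\xi e^{-\delta s})$ and
$g(s):=\mathbf{E}[Y_sV(s+X)]$. We first show that
\begin{equation}
\Gamma_j:=\sum_{k\ge0}\mathbf{E}_j[g(S_k);\,L_k\ge0]=o(V(y)),
\qquad j\to\infty.  \label{Gamma}
\end{equation}
Condition $A2$ yields
\[
\mathbf{E}Y_s\le e^{-\delta s/2}+\mathbf{P}(\log\xi>\delta s/2)
\le K(1+s)^{-\alpha-\varepsilon}.
\]
Choose $b<\rho$ with $\lambda:=b(\alpha+\varepsilon)>\alpha\rho$. By
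(\ref{sub}) and H\"older's inequality, as $Y_s\le1$,
\[
g(s)\le V(s)\,\mathbf{E}Y_s
+\big(\mathbf{E}\big[V(X)^{1/(1-b)}\big]\big)^{1-b}(\mathbf{E}Y_s)^b
\le K(1+s)^{-\lambda}.
\]
The last step uses (\ref{mom}), (F1) and $\kappa-\alpha-\varepsilon<-\lambda$.

If $S_k\le t$ and $L_k\ge0$, then $S_{\tau_k}$ is a ladder point in
$[0,t\wedge y]$. After $\tau_k$ the path does not go below this point, and it
ends at most $t$ above it. Splitting at $\tau_k$ therefore gives the classical
bound (compare \cite[\S19]{Sp})
\[
\sum_{k\ge0}\mathbf{P}_j(S_k\le t,\,L_k\ge0)\le V(t\wedge y)\,U(t).
\]
Summing over the intervals $[0,1]$ and $(2^{i-1},2^i]$, $i\ge1$, we obtain
\[
\frac{\Gamma_j}{V(y)}\le
K\sum_{i\ge0}2^{-i\lambda}U(2^i)\,\frac{V(2^i\wedge y)}{V(y)}.
\]
The series $\sum_i2^{-i\lambda}U(2^i)$ converges because
$\lambda>\alpha\rho$. Each ratio on the right is at most $1$ and tends to $0$
as $y\to\infty$. This proves (\ref{Gamma}).

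Now fix $\gamma>0$ and put $m:=[\gamma n]$, $N:=n+1+m$. For $k\le n$, the
Markov property at time $k+1$ and the bound
$u_m(S_{k+1})\le KV(S_{k+1})u_m$ give
\[
\mathbf{E}_j\left[1\wedge(\xi_{k+1}e^{-\delta S_k});\,L_N\ge0\right]
\le Ku_m\,\mathbf{E}_j[g(S_k);\,L_k\ge0].
\]
Sum over $k$ and add the probability of $\{L_n\ge0>L_N\}$ to get
\[
\mathbf{E}_j[1\wedge T_n;\,L_n\ge0]\le Ku_m\Gamma_j+u_n(y)-u_N(y).
\]
Dividing by $u_n(y)\sim V(y)u_n$, we find
\[
\limsup_{n\to\infty}\mathbf{E}_j[1\wedge T_n\,|\,L_n\ge0]
\le K\gamma^{\rho-1}\frac{\Gamma_j}{V(y)}+1-(1+\gamma)^{\rho-1}.
\]
Let $j\to\infty$ and then $\gamma\downarrow0$.

\section{Reduced processes}

We first work in a fixed environment, then treat a large initial population,
and finally return to one ancestor. Consider the event
\[
G_{p,n}:=\left\{L_n\ge0,\ \ e^{(1-\delta)L_{p,n}}\le Z_{p,n}\le2e^{L_{p,n}}\right\}.
\]
It is contained both in $\{L_n\ge0\}$ and in $\{Z_n>0\}$.

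\begin{lemma}
\label{L_cheb}For all $j\ge1$ and $p\le n$ we have
$\mathbf{P}_j(G_{p,n}\,|\,\Pi)\ge1-4T_n$ a.s.\ on $\{L_n\ge0\}$.
\end{lemma}

\textbf{Proof.} Fix an environment with $L_n\ge0$, and write
$\mathbf{E}_\Pi$ and $\mathbf{Var}_\Pi$ for the conditional mean and variance.
We may assume that $T_n\le1/4$. Put
\[
\eta_k:=\frac{f_k''(1)}{(f_k'(1))^2},\qquad
R_{p,n}:=\sum_{k=p}^{n-1}\eta_{k+1}e^{-S_k}+e^{-S_n}.
\]
Since $f''(1)\le\zeta(a)(f'(1))^2+(a-1)f'(1)$, we have
\begin{equation}
R_{p,n}\le\sum_{k=p}^n\xi_{k+1}e^{-S_k}\le e^{-(1-\delta)L_{p,n}}\,T_n.
\label{R}
\end{equation}
Conditioning on $Z_k$ gives the usual recursion
\begin{equation}
\frac{\mathbf{E}_\Pi[Z_{k+1}(Z_{k+1}-1)]}{(\mathbf{E}_\Pi Z_{k+1})^2}
=\frac{\mathbf{E}_\Pi[Z_k(Z_k-1)]}{(\mathbf{E}_\Pi Z_k)^2}
+\frac{\eta_{k+1}}{\mathbf{E}_\Pi Z_k}.  \label{rec}
\end{equation}

Let $Z_k'$ be the number of descendants at time $k\ge p$ of a single particle
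of generation $p$, and let $q$ be the probability that $Z_n'>0$. Then
$\mathbf{E}_\Pi Z_k'=e^{S_k-S_p}$, and (\ref{rec}) applied to $Z'$ shows that
$\mathbf{E}_\Pi[(Z_n')^2]/(\mathbf{E}_\Pi Z_n')^2=e^{S_p}R_{p,n}$. By the
Cauchy--Schwarz inequality, $q$ is at least the reciprocal of this ratio. Also
$q\le\mathbf{E}_\Pi Z_k'$ for $p\le k\le n$. Together with (\ref{R}), this
shows that $\mu:=\mathbf{E}_\Pi Z_{p,n}=qe^{S_p}$ satisfies
\begin{equation}
4e^{(1-\delta)L_{p,n}}\le1/R_{p,n}\le\mu\le e^{L_{p,n}}.  \label{mu}
\end{equation}

Given $Z_p$, the variable $Z_{p,n}$ is binomial with parameters $Z_p$ and $q$.
So $\mathbf{E}_\Pi[Z_{p,n}(Z_{p,n}-1)]=q^2\,\mathbf{E}_\Pi[Z_p(Z_p-1)]$. Now
(\ref{rec}), (\ref{mu}) and the case $p=0$ of (\ref{R}) give
\[
\frac{\mathbf{Var}_\Pi Z_{p,n}}{\mu^2}
=\sum_{k=0}^{p-1}\eta_{k+1}e^{-S_k}-\frac1j+\frac1\mu\le R_{0,n}\le T_n.
\]
By Chebyshev's inequality, $|Z_{p,n}-\mu|\le\mu/2$ with probability at least
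$1-4T_n$. In view of (\ref{mu}), $G_{p,n}$ then occurs.

\medskip
Lemmas \ref{L_sum} and \ref{L_cheb} together imply
\begin{equation}
\lim_{j\to\infty}\liminf_{n\gg p\to\infty}
\mathbf{P}_j(G_{p,n}\,|\,L_n\ge0)=1.  \label{GL}
\end{equation}

\begin{lemma}
\label{L_surv}For all $j,n\ge1$,
\begin{equation}
\mathbf{P}_j(Z_n>0)\le KV(\log j)\,u_n,\qquad \mathbf{P}(Z_n>0)\ge u_n/K.
\label{surv}
\end{equation}
Moreover,
\begin{equation}
\lim_{j\to\infty}\liminf_{n\gg p\to\infty}
\mathbf{P}_j(G_{p,n}\,|\,Z_n>0)=1.  \label{GZ}
\end{equation}
\end{lemma}

\textbf{Proof.} Since $\mathbf{P}_j(Z_n>0\,|\,\Pi)\le e^{S_k}$ for all
$k\le n$,
\[
\mathbf{P}_j(Z_n>0)\le\mathbf{E}_j\left[1\wedge e^{L_n}\right]
=\int_0^\infty e^{-s}u_n(y+s)\,ds.
\]
Lemma \ref{L_tail} and (\ref{sub}) give the first bound in (\ref{surv}). By
dominated convergence they also give
\[
\limsup_{n\to\infty}\frac{\mathbf{P}_j(Z_n>0)}{\mathbf{P}_j(L_n\ge0)}
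\le\int_0^\infty e^{-s}\,\frac{V(y+s)}{V(y)}\,ds\le1+\frac{K}{V(y)}.
\]
As $G_{p,n}$ lies in both events, (\ref{GZ}) follows from (\ref{GL}). Finally,
by (\ref{GL}) there is a $j$ such that, for all large $n$,
\[
u_n/2\le\mathbf{P}_j(L_n\ge0)/2\le\mathbf{P}_j(Z_n>0)\le j\,\mathbf{P}(Z_n>0).
\]
This proves the second bound in (\ref{surv}).

\medskip
Fix $x>0$ and define
\[
\Delta_j:=\limsup\left|\mathbf{P}_j(\log Z_{p,n}\ge t\,|\,Z_n>0)-D(x)\right|,
\]
where the upper limit is taken jointly as $n\gg p\to\infty$ and $t/c_p\to x$.

\begin{lemma}
\label{L_large}We have $\Delta_j\to0$ as $j\to\infty$.
\end{lemma}

\textbf{Proof.} If $G\subset H$, then
$|\mathbf{P}_j(A\,|\,G)-\mathbf{P}_j(A\,|\,H)|\le1-\mathbf{P}_j(G\,|\,H)$ for
every event $A$. By (\ref{GL}) and (\ref{GZ}) we may therefore pass between
the three conditions $Z_n>0$, $G_{p,n}$ and $L_n\ge0$, with an error whose
upper limit vanishes as $j\to\infty$. On $G_{p,n}$, once $p$ is large and
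$t/c_p$ is close to $x$,
\[
L_{p,n}\ge\frac{xc_p}{1-2\delta}\quad\Longrightarrow\quad
\log Z_{p,n}\ge t\quad\Longrightarrow\quad L_{p,n}\ge(1-\delta)xc_p.
\]
Hence Lemma \ref{L_min} gives
\[
\limsup_{j\to\infty}\Delta_j\le D((1-\delta)x)-D\Big(\frac{x}{1-2\delta}\Big).
\]
The left side does not depend on $\delta$, and $D$ is continuous. Let
$\delta\downarrow0$.

\medskip
\textbf{Proof of Theorem \ref{T}.} The second equality is Lemma \ref{L_D}.
The first is trivial for $x=0$, so it remains to show that $\Delta_1=0$ for
each $x>0$. Fix $m$. For $p\ge m$, the Markov property at time $m$ gives
\begin{equation}
\mathbf{P}(\log Z_{p,n}\ge t\,|\,Z_n>0)
=\sum_{j\ge1}w_j\,\mathbf{P}_j(\log Z_{p-m,n-m}\ge t\,|\,Z_{n-m}>0),
\label{mix}
\end{equation}
where the weights $w_j:=\mathbf{P}(Z_m=j\,|\,Z_n>0)$ sum to $1$. For $n\ge2m$,
(\ref{surv}) and (F1) show that
\[
w_j=\mathbf{P}(Z_m=j)\,\frac{\mathbf{P}_j(Z_{n-m}>0)}{\mathbf{P}(Z_n>0)}
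\le K\,\mathbf{P}(Z_m=j)\,V(\log j),
\]
with $K$ independent of $j$, $m$ and $n$. This majorant is summable in $j$.
Indeed, on $\{Z_m>0\}$ we have by (\ref{sub})
\[
V(\log Z_m)\le V(X_1)+\cdots+V(X_m)+K\left(1+Z_me^{-S_m}\right),
\]
and the right side has finite mean by (\ref{mom}).

Thus the tail of the series in (\ref{mix}) is small uniformly in $n$. Also
$n-m\gg p-m\to\infty$ and $t/c_{p-m}\to x$. Splitting the series at any $J$,
we obtain
\[
\Delta_1\le KV(\log J)\,\mathbf{P}(Z_m>0)+\sup_{j>J}\Delta_j.
\]
Let $m\to\infty$; the first term vanishes by (\ref{surv}). Then let
$J\to\infty$; the second vanishes by Lemma \ref{L_large}. Hence $\Delta_1=0$,
which proves the theorem.

\end{document}
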